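\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A sharp threshold in non-monotone vanishing discount problems]{A Sharp Threshold for Convergence in Non-Monotone Vanishing Discount Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

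\begin{abstract}
We consider the equation
\[
\lambda a(x)u+H(x,Du)-A\lambda=c_0
\]
on a closed manifold, where $H$ is continuous, convex and coercive, and the continuous coefficient $a$ is only required to be positive somewhere. We identify a threshold $A_*$ in terms of Mather measures. If $A<A_*$, there is no solution for small $\lambda>0$. If $A>A_*$, the maximal solution converges uniformly to an explicit critical solution as $\lambda\to0^+$, unless no Mather measure gives $a$ a positive mean, in which case it tends to $+\infty$. No assumption is made on the static classes, on the Mather quotient, or on the sign pattern of $a$. At $A=A_*$ we give sufficient conditions for convergence, and two examples in which the maximal solutions are bounded and do not converge. The first is smooth and Tonelli. The second shows that the smallness of the Mather quotient, assumed by Ni, Yan and Zavidovique and unnecessary for $A>A_*$, cannot be dropped at the threshold.
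\end{abstract}

\maketitle

\section{Introduction}

This paper describes the behavior, as $\lambda\to0^+$, of the maximal viscosity solution $u_\lambda$ of
\begin{equation}\label{E}\tag{E$_\lambda$}
\lambda a(x)u(x)+H(x,Du(x))-A\lambda=c_0\quad\text{in }M.
\end{equation}
The manifold $M$ is closed, $H$ is convex and coercive in the momentum, $c_0$ is its critical value, $A$ is a real number, and $a\in C(M)$ may change sign. Any uniform limit of $u_\lambda$ solves the critical equation
\begin{equation}\label{E0}\tag{HJ$_0$}
H(x,Du(x))=c_0\quad\text{in }M,
\end{equation}
which usually has many solutions. The questions are whether the limit exists and which solution it is.

Ni, Yan and Zavidovique \cite{NYZ1,NYZ2} answered these questions when there are few static classes and $a$ has a prescribed sign pattern on the Aubry set. We answer them for every $H$ and every $a$ that is positive somewhere, for all values of $A$ but one. We also show that convergence can fail at the remaining value.

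\subsection*{History of the problem}

The discounted approximation goes back to \cite{LPV}. For $a\equiv1$, convergence of the whole family was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}; it may fail for nonconvex $H$ \cite{Zil}. An approach by convex duality is developed in \cite{IMT}, and a short proof by truncation of calibrated curves is given in \cite{NZ}. Coefficients $a\ge0$ that are positive on the Aubry set are treated in \cite{Z}. In \cite{CFZZ} this is relaxed to the positivity of $\int a\,d\mu$ for all Mather measures $\mu$, and \cite{DNYZ} keeps only this averaged condition, allowing $a$ to change sign. Once $a$ changes sign, solutions are no longer unique and some families of solutions diverge \cite{Ni,DNYZ}. For fixed $\lambda$, the structure of the set of solutions is studied in \cite{NW,JYZ}. Selection by an additional small potential is studied in \cite{QC}.

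Mather measures with $\int a\,d\mu<0$ are allowed in \cite[Theorem 1.1]{NYZ1}. There $H$ is Tonelli with finitely many static classes, $a$ is positive on one class of the Mather set and negative on the others, and $A>\|a\|_\infty\|v_0\|_\infty$ for some solution $v_0$ of \eqref{E0}. The limit is the elementary solution of the distinguished class. The strongest result known to us is \cite[Theorem 1.1 and Remark 1]{NYZ2}. It proves convergence for continuous, convex and superlinear $H$ under three hypotheses:
\begin{itemize}
\item[($\diamond$)] the Mather quotient has one-dimensional Hausdorff measure zero;
\item[(A)] the Aubry set is the disjoint union of two nonempty compact sets $\cA_1$ and $\cA_2$, with $a>0$ on $\cA_1$ and $\int a\,d\mu<0$ for all Mather measures supported in $\cA_2$;
\item[(S)] for small $\lambda$, \eqref{E} has a strict subsolution, bounded from below independently of $\lambda$.
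\end{itemize}
It is pointed out in \cite{NZ} that the truncation method does not remove ($\diamond$).

\subsection*{Motivation of this paper}

These results suggest the following statement: \emph{the maximal solutions converge whenever they exist and remain bounded}. Our aim is to decide it. We find that it is true off an explicit threshold $A_*$, and false in general at the threshold.

The proofs in \cite{NYZ1,NYZ2} follow calibrated curves, and the hypotheses on the static classes serve to control these curves. We use no curves. Since $u_\lambda$ is the largest subsolution, a lower bound only requires one good subsolution. Convexity provides it: a critical subsolution that satisfies the constraints imposed by the Mather measures \emph{strictly} lies within $O(\lambda)$ of a subsolution of \eqref{E} (Lemma \ref{corrector}). The inequality $A>A_*$ is Slater's condition for these constraints, and it makes such subsolutions dense among the admissible ones.

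The argument rests on the classical description of Mather measures as subgradients of the critical value with respect to the potential; see \cite{Mane,BC}. One-sided derivatives of the critical value are also used in \cite{NY} to study Lyapunov stability.

\subsection*{Statement of the main results}

Let $M$ be a closed connected Riemannian manifold. We assume that $H\in C(T^*M)$ and $a\in C(M)$ satisfy:
\begin{itemize}
\item[(H1)] \textbf{Convexity:} $p\mapsto H(x,p)$ is convex for every $x\in M$.
\item[(H2)] \textbf{Coercivity:} $H(x,p)\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
\item[(H3)] $a$ is positive at some point of $M$.
\end{itemize}
If (H3) fails, adding a positive constant to a subsolution gives a subsolution. This is the setting of the negative discount problem \cite{DW}, which we do not consider.

We write $\cS$ for the set of subsolutions of \eqref{E0}, $\MM$ for the set of projected Mather measures, $\mathcal M$ for the projected Mather set and $\cA$ for the projected Aubry set. Put
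\[
S(y,x):=\sup_{w\in\cS}\big(w(x)-w(y)\big),\qquad d_H(x,y):=S(x,y)+S(y,x).
\]
For $y\in\cA$, the function $S(y,\cdot)$ is the elementary solution $h^\infty(y,\cdot)$, where $h^\infty$ is the Peierls barrier. The \emph{static classes} are the equivalence classes of the relation $d_H=0$ on $\cA$. Define
\[
m_+:=\max_{\mu\in\MM}\int_M a\,d\mu,\qquad
A_*:=\inf_{w\in\cS}\ \max_{\mu\in\MM}\int_M aw\,d\mu\in[-\infty,+\infty),
\]
\[
\cS_A:=\Big\{w\in\cS:\ \int_M aw\,d\mu\le A\ \text{ for all }\mu\in\MM\Big\}.
\]
Let $\MM^+$ be the set of $\mu\in\MM$ that are supported in a single static class and satisfy $\int a\,d\mu>0$. The candidate limit is
\begin{equation}\label{u0}
u_0(x):=\inf_{\mu\in\MM^+}\frac{A+\int_M a(y)S(y,x)\,d\mu(y)}{\int_M a\,d\mu}.
\end{equation}

\begin{thm}\label{thm1}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(i)] If $A<A_*$, then \eqref{E} has no subsolution for small $\lambda>0$.
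\item[(ii)] If $A>A_*$ and $m_+>0$, then \eqref{E} has a maximal solution $u_\lambda$ for small $\lambda>0$, and $u_\lambda\to u_0$ uniformly as $\lambda\to0^+$. The function $u_0$ solves \eqref{E0} and is the greatest element of $\cS_A$.
\item[(iii)] If $A>A_*$ and $m_+\le0$, then \eqref{E} has a maximal solution $u_\lambda$ for small $\lambda>0$, and $u_\lambda\to+\infty$ uniformly as $\lambda\to0^+$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor1}
Assume {\rm(H1)--(H3)} and $A>A_*$. Suppose that exactly one static class $\mathcal C$ carries a Mather measure with $\int a\,d\mu>0$, and let $x_0\in\mathcal C$. Then $u_\lambda$ converges uniformly to the elementary solution $S(x_0,\cdot)+u_0(x_0)$.
\end{cor}

Since $A_*\le\|a\|_\infty\|v_0\|_\infty$ for every $v_0\in\cS$, this corollary contains \cite[Theorem 1.1]{NYZ1}.

We have $A_*=-\infty$ if and only if $\int a\,d\mu\ne0$ for all $\mu\in\MM$. Indeed, in that case these integrals have the same sign and stay away from $0$, and one adds a large constant of the opposite sign to $w$. Conversely, if $\int a\,d\mu=0$ then $\int aw\,d\mu\ge-\|a\|_\infty\osc w$, and $\osc w$ is bounded on $\cS$. So the threshold is absent under the averaged condition of \cite{CFZZ,DNYZ}.

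Our second result concerns the threshold itself. For Tonelli Hamiltonians, the extreme points of $\MM$ that appear in it are the projections of the ergodic Mather measures.

\begin{thm}\label{thm2}
Assume {\rm(H1)--(H3)} and $A=A_*\in\R$.
\begin{itemize}
\item[(i)] Suppose that
\begin{itemize}
\item[(N)] $\int a\,d\mu\neq0$ for every extreme point $\mu$ of $\MM$;
\item[(Q)] $\mathcal M$ has one-dimensional Hausdorff measure zero for $d_H$.
\end{itemize}
If $\lambda_n\to0^+$ and each {\rm(E$_{\lambda_n}$)} has a subsolution, then $u_{\lambda_n}\to u_0$ uniformly.
\item[(ii)] Suppose that $a\ge0$ in a neighborhood of $\cA$ and $m_+>0$. Then $A_*=0$, the maximal solution exists for small $\lambda>0$, and it converges uniformly to a solution of \eqref{E0}.
\end{itemize}
\end{thm}

Theorems \ref{thm1} and \ref{thm2} together contain \cite[Theorem 1.1]{NYZ2}; see Remark \ref{compare}. In part (ii), $a$ vanishes on the support of a Mather measure, a case excluded in \cite{Z,CFZZ,DNYZ}. Our last result shows that neither (N) nor (Q) can be omitted from part (i).

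\begin{thm}\label{thm3}
There are two pairs $(H,a)$ on $\T^2$, with $c_0=0$ and $A_*=0$, such that the equation $\lambda a(x)u+H(x,Du)=0$ satisfies {\rm(S)} and its maximal solutions are uniformly bounded for small $\lambda$ but do not converge as $\lambda\to0^+$. They have the following properties.
\begin{itemize}
\item[(i)] In the first pair, $H$ is a $C^\infty$ Tonelli Hamiltonian and $a$ is $C^\infty$. There are exactly two static classes, both circles, and $a>0$ on one of them. In particular {\rm(Q)} holds.
\item[(ii)] In the second pair, $H$ is continuous, convex and superlinear, and $a$ is $C^\infty$. The Aubry set is the disjoint union of a circle on which $a=1$ and a segment on which $a=-1$. In particular {\rm(A)} and {\rm(N)} hold.
\end{itemize}
\end{thm}

Thus hypothesis ($\diamond$) can be deleted from \cite[Theorem 1.1]{NYZ2} when $A>A_*$, and cannot be deleted when $A=A_*$. The Hamiltonian in (ii) is not Tonelli, and by \cite{FFR} and Theorem \ref{thm2} it cannot be on a surface. We do not know whether (Q) is needed at the threshold for Tonelli Hamiltonians in higher dimension.

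\begin{ex}
Let $H=\|p\|_x^2-U(x)$, where $U$ is continuous and $\min U=0$. Then $c_0=0$, $\cA=\{U=0\}$, and $\MM$ consists of all probability measures on $\cA$. Constants belong to $\cS$, so $A_*\le0$. Let $a$ be any continuous function that is positive at some point of $\cA$. For every $A>0$, Theorem \ref{thm1} and Lemma \ref{formula} give
\[
\lim_{\lambda\to0^+}u_\lambda(x)=\inf\Big\{\frac{A}{a(y)}+S(y,x):\ y\in\cA,\ a(y)>0\Big\}.
\]
Here $\cA$ is an arbitrary nonempty closed set, and $a$ may vanish or change sign inside a static class.

Suppose now that $\cA=\{x_1,x_2\}$, $a(x_1)=a_1>0$ and $a(x_2)=-a_2<0$. We minimize $\max\{a_1w(x_1),-a_2w(x_2)\}$ under the constraint $w(x_2)-w(x_1)\le S(x_1,x_2)$ and find
\[
A_*=-\frac{a_1a_2}{a_1+a_2}\,S(x_1,x_2)<0 .
\]
\end{ex}

\section{Preliminaries}\label{pre}

Hypotheses (H1)--(H3) are in force until the end of Section \ref{sec4}.

\subsection*{Viscosity solutions}

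Solutions and subsolutions are continuous and are understood in the viscosity sense. We use the following standard facts; see \cite{Barles,FS}.
\begin{itemize}
\item A function is a subsolution of \eqref{E}, or of $H(x,Du)+f(x)=c$ with $f\in C(M)$, if and only if it is Lipschitz and satisfies the corresponding inequality almost everywhere. It is \emph{strict} if the inequality holds with a smaller constant on the right.
\item Solutions and subsolutions are stable under uniform convergence of the functions and locally uniform convergence of the equations.
\item The supremum of an equi-Lipschitz family of subsolutions, if finite, is a subsolution.
\item The set $\cS$ is convex and equi-Lipschitz. It contains the infimum of any of its subfamilies, if this infimum is finite.
\end{itemize}
In particular $S(y,\cdot)$ and $-S(\cdot,y)$ belong to $\cS$ for every $y\in M$. Inequalities involving gradients are meant almost everywhere.

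\subsection*{Aubry--Mather theory}

For $f\in C(M)$, let
\[
c(f):=\min\{c\in\R:\ H(x,Du)+f\le c\text{ for some Lipschitz }u\}
\]
be the critical value of $H+f$, so that $c(0)=c_0$. We take as definition of $\MM$ the set of Borel probability measures $\mu$ on $M$ with the following property:
\begin{equation}\label{M}
\begin{gathered}
\text{if $u$ is Lipschitz, $f\in C(M)$ and }H(x,Du)+f\le c_0,\\
\text{then }\int_M f\,d\mu\le0.
\end{gathered}
\end{equation}
The set $\mathcal M$ is the closure of the union of the supports of these measures. The next proposition shows that this is the usual notion.

\begin{prop}\label{subdiff}
The set $\MM$ is nonempty, convex and weakly$^*$ compact, and
\begin{equation}\label{deriv}
\lim_{t\to0^+}\frac{c(tf)-c_0}{t}=\max_{\mu\in\MM}\int_M f\,d\mu\qquad\text{for all }f\in C(M).
\end{equation}
If $H$ is superlinear, with Lagrangian $L$, then $\MM$ is the set of projections of the closed probability measures on $TM$ that minimize $\int L$.
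\end{prop}

\begin{proof}
The function $c$ is convex by (H1). It is nondecreasing and $c(f+k)=c(f)+k$ for constants $k$, so it is $1$-Lipschitz. A subgradient $\ell$ of $c$ at $0$ satisfies $\ell(f)\le c(f)-c_0\le\max f$, hence is a probability measure. Moreover, \eqref{M} is equivalent to $c(f)\ge c_0+\int f\,d\mu$ for all $f$. Therefore $\MM$ is the subdifferential of $c$ at $0$, and \eqref{deriv} is the usual formula for the directional derivative of a continuous convex function.

Let $H$ be superlinear, and let $I(\nu)$ be the infimum of $\int L\,d\tilde\nu$ over the closed probability measures $\tilde\nu$ with projection $\nu$. By superlinearity, the closed measures with bounded action form compact sets. Hence the infimum is attained when finite, and $I$ is convex and lower semicontinuous. The minimal action of closed measures is the opposite of the critical value \cite[Theorem 5.7]{DFIZ}. Applied to $H+f$, this reads $c(f)=\max_\nu(\int f\,d\nu-I(\nu))$. By the Fenchel--Moreau theorem $I(\mu)=\sup_f(\int f\,d\mu-c(f))$, so $\mu\in\MM$ if and only if $I(\mu)=-c_0$.
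\end{proof}

For a merely coercive $H$, Mather measures are usually defined after modifying $H$ for large momenta \cite{DFIZ}, for instance into $H+((H-c_0-2)^+)^2$. This does not change $c(f)$ for $\|f\|_\infty\le1$, so it does not change $\MM$.

We denote by $\MM_e$ the set of extreme points of $\MM$. We shall often use that $\mu\mapsto\int f\,d\mu$ attains its maximum and its minimum over $\MM$ at points of $\MM_e$.

A point $y$ lies outside $\cA$ if and only if some $w\in\cS$ is strict near $y$; see \cite{FS}. By \eqref{M}, this gives $\mathcal M\subset\cA$. Averaging finitely many such subsolutions, we get for every open set $O\supset\cA$ a function $w\in\cS$ and a number $\eta>0$ with
\begin{equation}\label{strict}
H(x,Dw)\le c_0-\eta\quad\text{in }M\setminus O.
\end{equation}

For $w,w_1,w_2\in\cS$ and $y,z\in M$, the definition of $S$ gives
\begin{equation}\label{lipdH}
|(w_1-w_2)(y)-(w_1-w_2)(z)|\le d_H(y,z),
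\end{equation}
\begin{equation}\label{rigid}
w(z)-w(y)=S(y,z)\quad\text{if }d_H(y,z)=0.
\end{equation}

The next lemma is classical for Tonelli Hamiltonians. Extreme Mather measures of continuous Hamiltonians are also studied in \cite{NYZ2}, and we claim no novelty for the statement.

\begin{lem}\label{static}
\begin{itemize}
\item[(i)] If $\mu\in\MM_e$ and $w_1,w_2\in\cS$, then $w_1-w_2$ is constant on $\supp\mu$. Consequently $\supp\mu$ lies in a single static class.
\item[(ii)] If $\cA$ is the disjoint union of two compact sets, each static class lies in one of them.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $g=w_1-w_2$ and $w=(w_1+w_2)/2$, and let $\psi\in C^1(\R)$ take values in $(0,1)$. Suppose that $H(x,Du)+f\le c_0$, and set $v=w+\eps\psi(g)(u-w)$. Then
\[
Dv=\eps\psi(g)Du+\theta_+Dw_1+\theta_-Dw_2,\qquad
\theta_\pm=\frac{1-\eps\psi(g)}2\pm\eps\psi'(g)(u-w).
\]
For small $\eps>0$ this is a convex combination. Hence $H(x,Dv)+\eps\psi(g)f\le c_0$, and $\int\psi(g)f\,d\mu\le0$ by \eqref{M}. Thus $\psi(g)\mu$, once normalized, belongs to $\MM$. The same holds for $(1-\psi(g))\mu$. Since $\mu$ is extreme, $\psi(g)$ is constant on $\supp\mu$, and we may take $\psi$ strictly increasing. For the last assertion, fix $y\in\supp\mu$ and take $w_1=S(y,\cdot)$ and $w_2=-S(\cdot,y)$, so that $g=d_H(y,\cdot)$.

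(ii) Let $\chi$ be smooth, equal to $0$ near one set and to $1$ near the other. Take $w$ as in \eqref{strict}, where $O\supset\cA$ is an open set on which $D\chi=0$. Then $w+t\chi\in\cS$ for small $t>0$. By \eqref{lipdH}, $\chi$ is constant on each static class.
\end{proof}

\subsection*{The maximal solution}

Conditions (H1) and (H2) imply that $H$ grows at least linearly in $p$. Hence there is a constant $C$, depending only on $M,H,a,A$, such that every subsolution $u$ of \eqref{E} with $\lambda\le1$ satisfies
\begin{equation}\label{lip}
\Lip(u)+\osc u\le C(1+\lambda\|u\|_\infty).
\end{equation}
From now on $0<\lambda\le\lambda_0:=\min\{1,1/(2C)\}$. The following fact is known in closely related settings \cite{NW,JYZ}.

\begin{lem}\label{perron}
If \eqref{E} has a subsolution, then the supremum $u_\lambda$ of all subsolutions is a solution. In particular it is the maximal solution.
\end{lem}

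\begin{proof}
Let $u$ be a subsolution. Since $\|u\|_\infty\le\min|u|+\osc u$, estimate \eqref{lip} gives $\|u\|_\infty\le2\min|u|+2C$. Therefore $\max u\le2(\min u)^++2C$. The inequality $\lambda au\le c_0+A\lambda-\min H$ holds everywhere by continuity. At a point where $a>0$, it bounds $\min u$ from above. So, for fixed $\lambda$, the subsolutions are uniformly bounded from above. Those lying above a given one are equi-Lipschitz by \eqref{lip}, and $u_\lambda$ is a subsolution.

We conclude by Perron's argument \cite{Ishii}. If $u_\lambda$ is not a supersolution, there are $x_0\in M$ and $\varphi\in C^1(M)$ such that $u_\lambda-\varphi$ has a strict local minimum equal to $0$ at $x_0$, and $\lambda a\varphi+H(x,D\varphi)-A\lambda<c_0$ at $x_0$. Replace $u_\lambda$ by $\max\{u_\lambda,\varphi+\eps\}$ on a small ball around $x_0$. For small $\eps>0$ this gives a subsolution that exceeds $u_\lambda$ at $x_0$, which is impossible.
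\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first determine what the Mather measures impose on subsolutions of \eqref{E}. This yields the nonexistence statement and the upper bound. We then construct subsolutions, which yields the lower bound, and finally identify the limit.

\begin{lem}\label{dich}
Let $\lambda_n\to0^+$ and let $u_n$ be a subsolution of {\rm(E$_{\lambda_n}$)}. Along a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $u_n$ converges uniformly to an element of $\cS_A$;
\item[(b)] $\|u_n\|_\infty\to\infty$ and $u_n/\|u_n\|_\infty\to\sigma$ uniformly, where $\sigma\in\{-1,1\}$ and $\sigma\int a\,d\mu\le0$ for all $\mu\in\MM$.
\end{itemize}
In both cases $A\ge A_*$.
\end{lem}

\begin{proof}
By \eqref{M} with $f=\lambda_n(au_n-A)$,
\begin{equation}\label{constr}
\int_M au_n\,d\mu\le A\qquad\text{for all }\mu\in\MM.
\end{equation}
If a subsequence of $(u_n)$ is bounded, it is equi-Lipschitz by \eqref{lip}. Then (a) follows from the Arzel\`a--Ascoli theorem, stability and \eqref{constr}, and $\cS_A\neq\emptyset$ implies $A\ge A_*$. Otherwise $\|u_n\|_\infty\to\infty$, and $\osc u_n/\|u_n\|_\infty\to0$ by \eqref{lip}. Dividing \eqref{constr} by $\|u_n\|_\infty$ gives (b).

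It remains to prove $A\ge A_*$ in case (b). Fix $w\in\cS$ and put $g_n=\sigma(u_n-w)$. Then $g_n/\|u_n\|_\infty\to1$ uniformly, so $g_n\ge1$ for large $n$. The function $v_n=w+\sigma\log g_n$ satisfies $Dv_n=(1-1/g_n)Dw+(1/g_n)Du_n$. By convexity,
\[
H(x,Dv_n)+\lambda_n\frac{au_n-A}{g_n}\le c_0 .
\]
Since $u_n=w+\sigma g_n$, property \eqref{M} gives
\[
\sigma\int_M a\,d\mu+\int_M\frac{aw-A}{g_n}\,d\mu\le0\qquad\text{for all }\mu\in\MM.
\]
When the first integral vanishes, we multiply by $\|u_n\|_\infty$ and let $n\to\infty$. We obtain
\begin{equation}\label{neutral}
\int_M aw\,d\mu\le A\quad\text{for all }\mu\in\MM\text{ with }\int_M a\,d\mu=0.
\end{equation}
Suppose that $A<A_*$. For each $k\in\mathbb N$ we have $w+\sigma k\in\cS$, so there is $\mu_k\in\MM$ with
\[
\int_M aw\,d\mu_k+k\sigma\int_M a\,d\mu_k\ge A_*.
\]
The second term is nonpositive by (b). Hence $\int aw\,d\mu_k\ge A_*$ and $\int a\,d\mu_k\to0$. Any weak$^*$ limit point of $(\mu_k)$ contradicts \eqref{neutral}.
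\end{proof}

The next lemma is the key step. We allow a nonconstant $b$ in view of Section \ref{sec4}.

\begin{lem}\label{corrector}
Let $w\in\cS$ and $b\in C(M)$ satisfy $\int(aw-b)\,d\mu<0$ for all $\mu\in\MM$. Then there are a Lipschitz function $\varphi$ and $\eta>0$ such that, for all small $\lambda>0$, the function $w_\lambda=w+\lambda\varphi$ satisfies
\[
\lambda aw_\lambda+H(x,Dw_\lambda)-\lambda b\le c_0-\lambda\eta .
\]
\end{lem}

\begin{proof}
Put $f=aw-b$. By compactness, $\max_{\mu\in\MM}\int f\,d\mu=-3\eta$ for some $\eta>0$. By \eqref{deriv} there are $t>0$ and a Lipschitz function $v$ with
\[
H(x,Dv)+tf\le c_0-2t\eta .
\]
Let $\varphi=(v-w)/t$. For $\lambda\le t$ we have $w_\lambda=(1-\lambda/t)w+(\lambda/t)v$, so convexity gives $H(x,Dw_\lambda)+\lambda f\le c_0-2\lambda\eta$. Therefore
\[
\lambda aw_\lambda+H(x,Dw_\lambda)-\lambda b=H(x,Dw_\lambda)+\lambda f+\lambda^2a\varphi\le c_0-2\lambda\eta+\lambda^2\|a\varphi\|_\infty .
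\]
It suffices to take $\lambda\|a\varphi\|_\infty\le\eta$.
\end{proof}

\begin{lem}\label{formula}
If $m_+>0$ and $\cS_A\ne\emptyset$, then the function $u_0$ in \eqref{u0} is the greatest element of $\cS_A$. The infimum in \eqref{u0} may be restricted to $\MM^+\cap\MM_e$.
\end{lem}

\begin{proof}
For $\mu\in\MM^+$, let $\Phi_\mu(x)$ be the quotient in \eqref{u0}, and let $z$ be any point of the static class that contains $\supp\mu$. Applying \eqref{rigid} to $-S(\cdot,x)$, we get $S(y,x)=S(y,z)+S(z,x)$ for $y\in\supp\mu$. Hence
\begin{equation}\label{Phi}
\Phi_\mu=\Phi_\mu(z)+S(z,\cdot)\in\cS .
\end{equation}
For $w\in\cS$, \eqref{rigid} also gives
\[
\int_M aw\,d\mu-A=\big(w(z)-\Phi_\mu(z)\big)\int_M a\,d\mu .
\]
Since $w\le w(z)+S(z,\cdot)$, it follows that
\begin{equation}\label{equiv}
\int_M aw\,d\mu\le A\iff w\le\Phi_\mu\ \text{ on }M.
\end{equation}

The set $\MM^+\cap\MM_e$ is nonempty by Lemma \ref{static}, because $m_+>0$. Let $\hat u$ be the infimum of $\Phi_\mu$ over this set. By \eqref{equiv}, $\hat u$ lies above every element of $\cS_A$. In particular it is finite, so $\hat u\in\cS$.

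Fix $w\in\cS_A$ and let $\mu\in\MM_e$. If $\int a\,d\mu>0$, then $\int a\hat u\,d\mu\le A$ by \eqref{equiv}. If $\int a\,d\mu\le0$, we use that $\hat u-w$ equals a constant $k\ge0$ on $\supp\mu$, and get
\[
\int_M a\hat u\,d\mu=\int_M aw\,d\mu+k\int_M a\,d\mu\le A.
\]
The constraint holds on $\MM_e$, hence on $\MM$. So $\hat u$ is the greatest element of $\cS_A$. By \eqref{equiv} again, $\hat u\le\Phi_\mu$ for all $\mu\in\MM^+$, and thus $\hat u=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is contained in Lemma \ref{dich}. Let $A>A_*$, and choose $w_1\in\cS$ with $\int aw_1\,d\mu<A$ for all $\mu\in\MM$. By Lemmas \ref{corrector} and \ref{perron}, $u_\lambda$ exists for small $\lambda$. Moreover, for every $w\in\cS$,
\begin{equation}\label{lower}
\max_{\mu\in\MM}\int_M aw\,d\mu<A\quad\Longrightarrow\quad\liminf_{\lambda\to0^+}\ \min_M(u_\lambda-w)\ge0 .
\end{equation}

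If $m_+\le0$, then \eqref{lower} applies to $w_1+k$ for every constant $k\ge0$. This proves (iii).

Let $m_+>0$ and $\lambda_n\to0^+$. Case (b) of Lemma \ref{dich} cannot occur for $(u_{\lambda_n})$: the value $\sigma=1$ is excluded by $m_+>0$, and $\sigma=-1$ by \eqref{lower} with $w=w_1$. So a subsequence converges uniformly to some $u_*\in\cS_A$, and $u_*\le u_0$ by Lemma \ref{formula}. On the other hand, \eqref{lower} applies to $(1-t)u_0+tw_1$ for each $t\in(0,1)$. Letting $t\to0$ gives $u_*\ge u_0$. Hence the whole family converges to $u_0$, which solves \eqref{E0} by stability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have $m_+>0$, and every $\mu\in\MM^+$ is supported in $\mathcal C$. Apply \eqref{Phi} with $z=x_0$ and take the infimum over $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

At the threshold, no critical subsolution satisfies all the constraints strictly. For part (i) we therefore apply Lemma \ref{corrector} only on a superlevel set of $u_0-u_*$, where $u_*$ is a limit point. The idea of cutting along a level set of the difference of two critical solutions comes from unpublished work of Fathi and Iturriaga; see \cite{NYZ2,NZ}.

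\begin{proof}[Proof of Theorem \ref{thm2} (i)]
Since $A_*$ is finite, some Mather measure has $\int a\,d\mu=0$. By (N), the maximum and the minimum of $\int a\,d\mu$ over $\MM$ are nonzero, so they have opposite signs. This excludes case (b) of Lemma \ref{dich}. Passing to a subsequence, we may assume that $u_{\lambda_n}\to u_*\in\cS_A$ uniformly. By Lemma \ref{formula}, $g:=u_0-u_*\ge0$, and we have to show that $g=0$.

Suppose that $\max g>0$. By \eqref{lipdH} and (Q), the compact set $g(\mathcal M)$ has Lebesgue measure zero. Choose $0<\delta_1<\delta_2<\delta<\max g$ such that $[\delta_1,\delta]$ does not meet $g(\mathcal M)$. Put
\[
w=u_0-\delta,\qquad b=A+K(\delta_2-g)^+,
\]
where $K>0$ satisfies $K(\delta_2-\delta_1)>\|aw\|_\infty+|A|$.

Let $\mu\in\MM_e$. By Lemma \ref{static}, $g$ takes a single value $g_\mu\notin[\delta_1,\delta]$ on $\supp\mu$. If $g_\mu<\delta_1$, then $\int(aw-b)\,d\mu<0$ by the choice of $K$. If $g_\mu>\delta$, then
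\[
\int_M aw\,d\mu=\int_M au_0\,d\mu-\delta\int_M a\,d\mu=\int_M au_*\,d\mu+(g_\mu-\delta)\int_M a\,d\mu .
\]
The middle expression is less than $A$ if $\int a\,d\mu>0$, and the last one is less than $A$ if $\int a\,d\mu<0$. By (N), we conclude that $\int(aw-b)\,d\mu<0$ for all $\mu\in\MM_e$, hence for all $\mu\in\MM$.

Lemma \ref{corrector} now gives functions $w_n\to w$ which, for large $n$, are subsolutions of (E$_{\lambda_n}$) in the open set $\{g>\delta_2\}$, where $b=A$. On the compact set $\{g\le\delta_2\}$ we have $w-u_*\le\delta_2-\delta<0$, so $w_n<u_{\lambda_n}$ there for large $n$. Thus $\max\{w_n,u_{\lambda_n}\}$ is a subsolution on all of $M$, and $w_n\le u_{\lambda_n}$ by Lemma \ref{perron}. In the limit $g\le\delta$ on $M$, contrary to the choice of $\delta$.
\end{proof}

\begin{rem}\label{compare}
Assume ($\diamond$), (A) and (S). Then (S) and Theorem \ref{thm1} (i) give $A\ge A_*$, and ($\diamond$) implies (Q). By Lemma \ref{static}, (A) implies (N), and every $\mu\in\MM^+$ is supported in $\cA_1$. Also $m_+>0$, because $\cA_1$ carries a Mather measure (see \cite[Section 1]{NYZ2}). So $u_\lambda\to u_0$ by Theorem \ref{thm1} (ii) or Theorem \ref{thm2} (i). For any $\mu\in\MM$ supported in $\cA_1$, the quotient in \eqref{u0} is at least $u_0(x)$, since $a>0$ on $\cA_1$ and $S(y,x)\ge u_0(x)-u_0(y)$. Hence the infimum may be taken over all such $\mu$, which is the formula of \cite{NYZ2}.
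\end{rem}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
Let $O\supset\cA$ be an open set on which $a\ge0$. Take $w_1\in\cS$ and $\eta>0$ as in \eqref{strict}, normalized so that $w_1\le0$. This function shows that $A_*\le0$. Since $A_*$ is finite, some $\mu\in\MM$ has $\int a\,d\mu=0$. Then $a=0$ on $\supp\mu$, so $A_*\ge0$. Thus $A=0$.

For small $\lambda$, $w_1$ is a subsolution of \eqref{E}, so $u_\lambda$ exists and $u_\lambda\ge w_1$. Since $m_+>0$, Lemma \ref{dich} shows that every sequence $(u_{\lambda_n})$ with $\lambda_n\to0^+$ has a uniformly convergent subsequence.

Let $u_*$ be a limit point and let $\eps>0$. Fix $\tau\in(0,\lambda_0]$ with $\|u_\tau-u_*\|_\infty\le\eps$, and $t\in(0,1)$ with $t\|u_*-w_1\|_\infty\le\eps$. The function $w=(1-t)u_*+tw_1-2\eps$ satisfies $u_*-3\eps\le w\le u_\tau$. For $\lambda\le\tau/2$, put
\[
\theta=\lambda/\tau,\qquad v=\theta u_\tau+(1-\theta)w .
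\]
Then $w\le v\le u_\tau\le w+4\eps$, and convexity gives
\[
\lambda av+H(x,Dv)-c_0\le\lambda a(v-u_\tau)+(1-\theta)t\big(H(x,Dw_1)-c_0\big).
\]
In $O$ both terms on the right are nonpositive. Outside $O$ their sum is at most $4\eps\lambda\|a\|_\infty-t\eta/2$. Hence $v$ is a subsolution of \eqref{E} for all small $\lambda$, and $u_\lambda\ge u_*-3\eps$. As $\eps$ is arbitrary, every limit point lies above $u_*$. Since $u_*$ was any limit point, there is only one.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $A=0$ and $(x,y)$ are coordinates on $\T^2=(\R/2\pi\mathbb Z)^2$. For each pair we check that $c_0=0$, that $m_+>0$ and that (S) holds. By Lemmas \ref{perron} and \ref{dich} and estimate \eqref{lip}, the maximal solutions then exist and are uniformly bounded and equi-Lipschitz for small $\lambda$. Once we show that they do not converge, Theorem \ref{thm1} forces $A_*=0$.

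We shall restrict inequalities to horizontal circles as follows. Let $z$ be Lipschitz, let $E,F$ be continuous, and suppose that $Ez_x\le F$ almost everywhere on $\T^2$. Then, for \emph{every} $y$, this inequality holds for almost every $x$. Indeed, it does so for almost every $y$ by Fubini's theorem, and $y\mapsto z_x(\cdot,y)$ is weakly$^*$ continuous in $L^\infty$.

\subsection*{A smooth example with two static classes}

In this example $a$ has zero mean on a periodic orbit. The value of $u_\lambda$ on that orbit is then decided by terms of order $\lambda^2$, which we make oscillate.

Take $y\in[-\pi,\pi]$. Let $\chi(y)$ be smooth, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Choose smooth periodic functions $\alpha(y)\ge0$ and $U(y)\ge0$ such that
\[
\alpha(y)=e^{-1/y^2},\qquad U(y)=\alpha(y)^2\big(1+200\sin^2(1/y)\big)\qquad\text{for }0<|y|\le1,
\]
$\alpha(\pi)=2$, $U$ vanishes exactly at $0$ and $\pm\pi$, and $U>4(\chi')^2$ for $1\le|y|\le2$. Define
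\[
W(x)=-4\sin2x,\qquad a(x,y)=\cos x+\alpha(y),
\]
\[
H(x,y,p)=q_1+\tfrac1{33}|q|^2-U(y),\quad\text{where }q=p-DW .
\]
This is a smooth Tonelli Hamiltonian. With $u=W+v$, the left-hand side of \eqref{E} becomes
\[
G_\lambda[v]:=\lambda a(W+v)+v_x+\tfrac1{33}|Dv|^2-U .
\]

\emph{The Aubry set.} Let $\Gamma_0=\{y=0\}$ and $\Gamma_\pi=\{y=\pi\}$. If $H(x,y,Du)+f\le c$, then $v_x+f\le c$ on these circles, so the mean of $f$ on each of them is at most $c$. Moreover $H(x,y,DW)=-U$. Hence $c_0=0$, the uniform measures on the two circles belong to $\MM$, and $\cA=\Gamma_0\cup\Gamma_\pi$. For $u\in\cS$ we have $v_x\le0$ on each circle, so $v$ is constant there and each circle lies in one static class. The two classes are distinct by Lemma \ref{static} (ii). Finally $a\ge1$ on $\Gamma_\pi$, so $m_+>0$.

\emph{Subsolutions.} For $k=\pm5$ let $\phi_k(x)=-k\sin x-\frac83\cos^3x$, so that $\phi_k'=-(k+W)\cos x$. The mean of $\phi_k\cos x$ is $-1$, and the mean of $(\phi_k')^2$ is $k^2/2+4=33/2$. Hence there is a periodic function $\psi_k(x)$ with
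\[
\psi_k'+\phi_k\cos x+\tfrac1{33}(\phi_k')^2=-\tfrac12 .
\]
For $v_k=k+\lambda\phi_k+\lambda^2\psi_k$ we obtain, uniformly on $\T^2$,
\[
G_\lambda[v_k]=\lambda\alpha(W+v_k)-U-\tfrac12\lambda^2+O(\lambda^3).
\]
For small $\lambda$ we have $W+v_{-5}\le0$ and $W+v_5\le10$, and therefore
\begin{equation}\label{two}
G_\lambda[v_{-5}]\le-\tfrac14\lambda^2,\qquad G_\lambda[v_5]\le10\lambda\alpha-U-\tfrac14\lambda^2 .
\end{equation}
The first inequality proves (S).

\emph{A lower bound along one sequence.} Let $\lambda=\lambda_n':=\exp(-(n+\frac12)^2\pi^2)$ with $n$ large. We claim that
\[
10\lambda\alpha\le U+\tfrac14\lambda^2\qquad\text{for }|y|\le1 .
\]
This is clear if $\alpha\le\lambda/40$, and also if $\alpha\ge10\lambda$ because $U\ge\alpha^2$. In the remaining case $|y^{-2}-(n+\frac12)^2\pi^2|\le\log40$, so $|y|^{-1}=(n+\frac12)\pi+O(1/n)$. Then $\sin^2(1/y)\ge\frac12$, hence $U\ge100\alpha^2$, and the claim follows from $(10\alpha-\lambda/2)^2\ge0$.

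Put $v=\chi v_5+(1-\chi)v_{-5}$. By \eqref{two} and the claim, $G_\lambda[v]\le0$ for $|y|\le1$ and for $|y|\ge2$. For $1\le|y|\le2$ we have $G_\lambda[v]=\frac{100}{33}(\chi')^2-U+O(\lambda)<0$. So $W+v$ is a subsolution, and
\begin{equation}\label{ex1low}
\liminf_{n\to\infty}u_{\lambda_n'}(0,0)\ge5 .
\end{equation}

\emph{An upper bound along another sequence.} Let $\lambda=\lambda_n:=\exp(-n^2\pi^2)$ and $y_n=1/(n\pi)$, so that $\alpha(y_n)=\lambda$ and $U(y_n)=\lambda^2$. On the circle $y=y_n$, the function $v=u_\lambda-W$ satisfies
\[
v_x+\lambda(\cos x+\lambda)(v+W)\le\lambda^2 .
\]
Multiply by $\rho(x)=\exp(\lambda\sin x+\lambda^2x)=1+\lambda\sin x+O(\lambda^2)$ and integrate over $[0,2\pi]$. The integrals of $W$ and $W\cos x$ vanish, and that of $W\sin x\cos x$ equals $-2\pi$. Hence
\[
(e^{2\pi\lambda^2}-1)\,v(0,y_n)\le\int_0^{2\pi}\rho\,\big(\lambda^2-\lambda(\cos x+\lambda)W\big)\,dx=4\pi\lambda^2+O(\lambda^3).
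\]
Since $W(0)=0$ and the $u_\lambda$ are equi-Lipschitz, $\limsup_n u_{\lambda_n}(0,0)\le2$. Together with \eqref{ex1low}, this proves Theorem \ref{thm3} (i).

\subsection*{An example with a large Mather quotient}

Here the mechanism resembles the delayed loss of stability in slow--fast systems. For certain values of $\lambda$, the maximal solution stays close to an unstable state along a whole segment of the Aubry set. For other values it does not.

Take $x\in[0,2\pi]$, and choose smooth periodic functions $a,e,\phi,V$ of $x$ such that:
\begin{itemize}
\item $a(0)=1$, and $a=-1$ on $[1,5]$;
\item $e\ge0$ is positive exactly on $(0,3)$;
\item $0\le\phi\le1$, $\phi$ is positive exactly on $(1,5)$, and $\phi=1$ on $[2,4]$;
\item $V\ge0$ is positive exactly on $(4,2\pi)$.
\end{itemize}
Let $r=r(y)=1-\cos y$. Put $R(r)=r^2\sin^2(\log r)+e^{-1/r^2}$ for $r>0$, and $R(0)=0$. Define
\[
E=e+r^2\phi,\qquad U=\big(r^2+R(r)\big)\phi+V,\qquad W=E\phi'-2r\phi,
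\]
\[
H(x,y,p)=\max\big\{Eq_1-U,\ |q|^2-4\big\},\quad\text{where }q=p-DW .
\]
The function $W$ is smooth, and $H$ is continuous, convex and superlinear. Write $u=W+\lambda\phi+z$. Since $aW=-W$ and $a\phi=-\phi$, a direct computation shows that $u$ is a subsolution of $\lambda au+H(x,y,Du)=0$ if and only if
\begin{equation}\label{z}
Ez_x+\lambda az\le\phi P_\lambda+V,\qquad\text{where }P_\lambda:=(\lambda-r)^2+R(r)>0,
\end{equation}
and $|D(\lambda\phi+z)|^2+\lambda au\le4$. For small $\lambda$, this last inequality holds strictly whenever $|z|\le1$ and $|Dz|\le1$.

\emph{The Aubry set.} The functions $E$ and $U$ vanish simultaneously exactly on
\[
Z=\{x=0\}\cup\big([3,4]\times\{0\}\big).
\]
We have $H(x,y,DW)\le0$ everywhere, and $H(x,y,\cdot)\ge0$ for $(x,y)\in Z$. Hence $c_0=0$, and the Dirac masses at points of $Z$ satisfy \eqref{M}. Let $\xi(x)$ be smooth and periodic with $\xi'=e$ on $[0,5]$. Since $E=0$ for $x\in[5,2\pi]$, the function $W-t\xi$ belongs to $\cS$ and is strict outside $Z$ for small $t>0$. Thus $\cA=Z$. We have $a=1$ on the circle and $a=-1$ on the segment. So $m_+>0$ and (A) holds, and (N) follows from Lemma \ref{static}.

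\emph{Strict subsolutions.} The right-hand side of \eqref{z} vanishes exactly when $x\in[0,1]$. Let $\zeta(x)$ be smooth and periodic with $\zeta=-1-x$ on $[0,1]$. On this interval
\[
E\zeta'+\lambda a\zeta=-e-\lambda a(1+x),
\]
which is negative for small $\lambda$, because $a>0$ near $0$ and $e>0$ on $(0,1]$. By compactness, $z=\eps\zeta$ satisfies \eqref{z} strictly on $\T^2$ if $\eps=\eps(\lambda)>0$ is small enough. This proves (S).

\emph{A lower bound along one sequence.} Let $\lambda=\lambda_n':=e^{-(n+1/2)\pi}$ with $n$ large. Writing $r=\lambda e^s$ when $r>0$, we get
\[
P_\lambda\ge\kappa r^2,\qquad\kappa:=\inf_{s\in\R}\big((e^{-s}-1)^2+\cos^2s\big)\in(0,1].
\]
The function $z=\kappa(1-|x-4|)^+$ satisfies \eqref{z}. Indeed, $az\le0$ everywhere; for $x\in(3,4)$ we have $Ez_x=\kappa r^2\le\phi P_\lambda$; and elsewhere $Ez_x\le0$. Since $W(4,0)=0$, we obtain
\begin{equation}\label{ex2low}
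u_{\lambda_n'}(4,0)\ge\kappa .
\end{equation}

\emph{An upper bound along another sequence.} Let $\lambda=\lambda_n:=e^{-n\pi}$, and choose $y_n\to0$ with $r(y_n)=\lambda$. On the circle $y=y_n$ we have $P_\lambda=\eps_n:=e^{-1/\lambda^2}$. Let $z(x)$ be the restriction of $u_\lambda-W-\lambda\phi$ to this circle.

On $[0,1]$, \eqref{z} reads $ez'+\lambda az\le0$. Since $z'$ is bounded, $e(0)=0$ and $a(0)=1$, this gives $z(0)\le0$. It also gives $(z^+)'\le\lambda(a^-/e)z^+$ on $(0,1)$, where $a^-/e$ is bounded because $a>0$ near $0$. By Gronwall's inequality, $z(1)\le0$.

On $[1,4]$ we have $a=-1$, $V=0$ and, for large $n$, $E\ge\lambda^2$. Hence $\tilde z=z+\eps_n/\lambda$ satisfies $E\tilde z'\le\lambda\tilde z$, and so $\tilde z'\le\tilde z^+/\lambda$. Gronwall's inequality yields
\[
z(4)\le\lambda^{-1}e^{3/\lambda}e^{-1/\lambda^2}\longrightarrow0 .
\]
Since $W(4,y_n)=-2\lambda$ and the $u_\lambda$ are equi-Lipschitz, $\limsup_n u_{\lambda_n}(4,0)\le0$. Together with \eqref{ex2low}, this proves Theorem \ref{thm3} (ii). \qed

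\end{document}
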